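\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Fb}{\overline{\mathbb F}_2}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\Rb}{\overline{\mathcal R}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
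\DeclareMathOperator{\Log}{Log}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Elliptic curve races over a fixed function field]{The bias of elliptic curve prime number races\\ over a fixed function field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be an elliptic curve with nonconstant $j$-invariant over a global function field of odd characteristic. Cha, Fiorilli and Jouve showed that the prime number race of a typical quadratic twist of degree $d$ has bias $O(d^{-1/2})$, provided that the field of constants is first made very large in terms of $d$. We keep the field of constants fixed, and we determine the bias asymptotically. For almost all twists it equals $c_q(\rank-\frac12)d^{-1/2}+O(d^{-3/2+\epsilon})$, with an explicit constant $c_q$. The result is unconditional. We prove by a $2$-adic method that, apart from a few exceptional zeros, any $(\log d)^A$ zeros of a typical twisted $L$-function are independent. We then show that this much independence can replace the Linear Independence hypothesis.
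\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

\subsection{Background}

Chebyshev's observation that the primes favor the class $3$ modulo $4$ was given a quantitative form by Rubinstein and Sarnak \cite{RS}. Their analysis assumes the Riemann Hypothesis and the Linear Independence hypothesis (LI) on the ordinates of the zeros. Under the same assumptions Fiorilli and Martin \cite{FM} found the asymptotic size of the bias for large moduli. Mazur \cite{Ma} proposed a race between the signs of the Frobenius traces of an elliptic curve over $\Q$. Sarnak \cite{Sa} and Fiorilli \cite{Fi} showed, again conditionally, how the analytic rank biases the summatory function of these traces.

Over function fields, where the subject was initiated by Cha \cite{Ch}, the Riemann Hypothesis is a theorem and the remaining difficulty is LI. Cha, Fiorilli and Jouve \cite{CFJ1} studied the elliptic curve race in this setting. They showed that LI can fail badly, with extreme biases as a result. They also proved a central limit theorem under LI, and combined it with their work \cite{CFJ2} to show that most quadratic twists of a given curve have a small bias.

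The proof of generic linear independence in \cite{CFJ2} uses big monodromy and Kowalski's large sieve \cite{Ko}. It therefore requires the field of constants to tend to infinity while the conductor stays fixed. The same is true of the later results of Perret-Gentil \cite{PG} and of Bailleul, Devin, Keliher and Li \cite{BDKL} on generic LI in other families. In other directions, Martin and Ng \cite{MN} and Devin \cite{De} obtained qualitative properties of races from weak forms of LI, and Kaneko and Koyama \cite{KK} treated a differently weighted elliptic curve race, for which LI plays no role. None of these works gives the size of the bias when the ground field is fixed and the conductor grows, which is the situation analogous to that over $\Q$.

The purpose of this paper is to settle that case. In Section~\ref{sec:typical} we describe typical twists and their zeros modulo $2$. Section~\ref{sec:var} shows that the $L$-function varies randomly, in a $2$-adic sense, when a few places of the conductor are moved. In Section~\ref{sec:ind} we deduce a partial form of LI. Section~\ref{sec:CLT} contains a central limit theorem under this partial hypothesis, and the proof of the main theorem.

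\subsection*{Notations}
We fix an odd prime power $q$ and a smooth, proper, geometrically connected curve $C/\F_q$ with function field $K$. The absolute Galois group of $K$ is $G_K$, and $\deg\colon G_K\to\widehat\Z$ is given by the action on $\overline\F_q$. Frobenius elements are arithmetic. All elliptic curves $E/K$ have nonconstant $j$-invariant, and $\rank(E/K)$ is the analytic rank. We write
\[
L(E/K,T)=\prod_u(1-quT),
\]
a polynomial of degree $N_{E/K}$, and we call the numbers $u$ the \emph{zeros} of $E$. They have modulus $1$, and their multiset is stable under inversion.

\subsection{Main results}

For a place $v$ of good reduction let $a_v$ be the trace of Frobenius. The race is given by
\[
T_E(X):=-\frac{X}{q^{X/2}}\sum_{\substack{\deg v\le X\\ v\text{ good}}}\frac{a_v}{q^{\deg v/2}},
\]
and $\delta(E)$ is the natural density, when it exists, of the integers $X\ge1$ with $T_E(X)>0$. By \cite[\S2.4]{CFJ1},
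\begin{equation}\label{eq:explicit}
T_E(X)=\sum_u\frac{u^X}{1-q^{-1/2}\overline u}-c_\pm(X)+o_{X\to\infty}(1),
\end{equation}
where $c_\pm(X)$ is $q/(q-1)$ for even $X$ and $\sqrt q/(q-1)$ for odd $X$. Hence $T_E$ has a limiting distribution. The associated random variable $X_E$ has mean
\[
\EE[X_E]=\frac{\sqrt q}{\sqrt q-1}\Big(\rank(E/K)-\frac12\Big).
\]

Let $S$ be a finite set of places and let $D$ be a divisor of degree $d$ supported on $S$. We consider the quadratic twists $E_f$ of $E$ by the elements of
\[
\cF_D:=\{f\in K^\times: Z_f:=\dv f+D\text{ is a sum of distinct places outside }S\}.
\]
If $K=\F_q(t)$, $D=d\cdot\infty$, and $S$ consists of $\infty$ and the divisors of a polynomial $m$, this is the set $\cF_d(\F_q)$ of squarefree polynomials of degree $d$ prime to $m$. Theorem~1.3 of \cite{CFJ1} states that
\begin{equation}\label{eq:CFJ}
\big|\delta(E_f)-\tfrac12\big|\le c/\sqrt d
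\end{equation}
for all $f\in\cF_d(\F_{q^n})$ outside a proportion $\ll_{d,E}n\log q/q^{nc_Ed^{-2}}$. This has content only when $n$ is large in terms of $d$. Our main theorem takes $n=1$ and replaces the upper bound by an asymptotic formula.

\begin{theorem}\label{thm:main}
Fix $E/K$, $S$ and $\epsilon>0$. For all $f\in\cF_D$ outside a proportion $O((\log d)^{-1+\epsilon})$, the density $\delta(E_f)$ exists and
\[
\delta(E_f)=\frac12+c_q\,\frac{\rank(E_f/K)-\frac12}{\sqrt d}+O(d^{-3/2+\epsilon}),
\qquad c_q:=\frac1{2\sqrt\pi}\sqrt{\frac{\sqrt q+1}{\sqrt q-1}}.
\]
For the same $f$, the distribution function of $(X_{E_f}-\EE[X_{E_f}])/\sqrt{2qd/(q-1)}$ is uniformly within $O(d^{-1+\epsilon})$ of that of the standard Gaussian. The implied constants depend only on $E/K$, $S$ and $\epsilon$.
\end{theorem}

There is no condition on the size of $q$ or on the $2$-torsion of $E$. For instance the theorem applies to the Legendre curve $y^2=x(x-1)(x-t)$ over $\F_3(t)$, with $c_3=0.5449\ldots$. It also shows that $d^{-1/2}$ is the true order of the bias.

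\begin{corollary}\label{cor:main}
Fix $E/K$ and $S$, and let $d\to\infty$.
\begin{enumerate}
\item[(i)] For a proportion $1-o(1)$ of $f\in\cF_D$ we have $|\delta(E_f)-\frac12|\ge1/(8\sqrt d)$, and $\delta(E_f)<\frac12$ if and only if $\rank(E_f/K)=0$.
\item[(ii)] For each $c>0$, the proportion of $f\in\cF_D$ for which \eqref{eq:CFJ} fails is at most $4/c+o(1)$.
\end{enumerate}
\end{corollary}

The proof has an analytic half and an arithmetic half, which meet in the following notion.

\begin{definition}\label{def:LI}
We say that $E/K$ satisfies $\mathrm{LI}(s,B)$ if its zeros, counted with multiplicity, consist of $u_1^{\pm1},\dots,u_k^{\pm1}$ and at most $B$ further \emph{exceptional} zeros, with the following property. If $c\in\Z^k$ has at least one and at most $s$ nonzero coordinates, then $\prod_ju_j^{c_j}$ is not in the group generated by the exceptional zeros.
\end{definition}

Nothing is assumed about the relations among the exceptional zeros. The hypothesis LI of \cite[Def.~4.1]{CFJ1} implies $\mathrm{LI}(s,\rank(E/K)+1)$ for every $s$.

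\begin{theorem}\label{thm:CLT}
Let $N=N_{E/K}$ be large, and suppose that $E/K$ satisfies $\mathrm{LI}((\log N)^3,B)$ with $\log N\le B\le\sqrt N$. Put $V_0=qN/(q-1)$, and let $G$ be the standard Gaussian distribution function. Then $\delta(E)$ exists, and
\[
\delta(E)=\frac12+\frac{\EE[X_E]}{\sqrt{2\pi V_0}}+O\Big(\frac{B^3}{N^{3/2}}\Big),\qquad
\sup_x\Big|\PP[X_E\le x]-G\Big(\frac{x-\EE[X_E]}{\sqrt{V_0}}\Big)\Big|\ll\frac{B^2}N.
\]
The implied constants depend only on the genus of $C$.
\end{theorem}

Matching $(\log N)^3$ moments would give an error that is only a negative power of $\log N$, far larger than the bias. The point of the proof is to control the characteristic function at all frequencies.

\begin{theorem}\label{thm:LI}
Fix $E/K$, $S$, $A\ge3$ and $\epsilon>0$. For all $f\in\cF_D$ outside a proportion $O((\log d)^{-1+\epsilon})$, the twist $E_f$ satisfies $\mathrm{LI}((\log d)^A,d^\epsilon)$.
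\end{theorem}

Here is the idea. Modulo $2$, nearly every zero of $E_f$ is a root of unity attached to a single place $P$ of $Z_f$. The Galois group of $\Q_2$ turns any short relation into one among zeros attached to the same $P$. These zeros are roots of a $2\times2$ determinant. Moving a bounded number of other places of $Z_f$ randomizes a prescribed $2$-adic digit of the matrix, and this destroys the relation.

Differencing over cubes of twists until a Frobenius symbol appears is Smith's method \cite{Sm}. Its combination with repeated Cauchy--Schwarz is due to Koymans and Smith \cite{KS}, and to Smith for higher-dimensional cubes (see \cite[\S1.2]{KPS}). Over function fields it was used by Koymans, Pagano and Shusterman \cite{KPS} and by Shen \cite{Sh} to prove that almost all quadratic Dirichlet $L$-functions are nonzero at the center. These are the closest precedents for Section~\ref{sec:var}. They concern one fixed point, whereas we must follow almost all of the zeros as they move.

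\begin{remark}
We do not prove the full hypothesis LI, nor do we determine the distribution of the ranks. By Theorem~\ref{thm:main}, \eqref{eq:CFJ} holds with a single constant $c$ for a proportion $1-o(1)$ of $\cF_D$ if and only if the rank is bounded on a proportion $1-o(1)$ of $\cF_D$, as Goldfeld's conjecture predicts. Our exceptional set is not uniform in $q$. Theorem~\ref{thm:CLT} is uniform, however, so together with \cite{CFJ2} it also turns \eqref{eq:CFJ} into an asymptotic formula in the range treated in \cite{CFJ1}.
\end{remark}

\section{Typical twists}\label{sec:typical}

Enlarging $S$ splits $\cF_D$ into a bounded number of families of the same kind, of degrees $d-O(1)$. In proving Theorem~\ref{thm:LI} and Lemma~\ref{lem:family} we may therefore assume that $S$ contains the places of bad reduction and that $\Pic(C\smallsetminus S)=0$. We do so until the end of Section~\ref{sec:ind}. Implied constants may depend on $E/K$, $S$, $A$ and $\epsilon$, and $d$ is large.

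\subsection{The size of the family and the average rank}
The bound for the rank below is the classical argument of Goldfeld and Brumer (see \cite{Br}). It is needed only for Corollary~\ref{cor:main}.

\begin{lemma}\label{lem:family}
We have $|\cF_D|\asymp q^d$ and $N_{E_f/K}=2d+O(1)$. The mean of $\rank(E_f/K)$ over $\cF_D$ is at most $6+o(1)$.
\end{lemma}

\begin{proof}
Each place of $Z_f$ has conductor exponent $2$, and there are finitely many local twists at $S$. This gives $N_{E_f/K}$. Write $\mathrm L(\cdot)$ for Riemann--Roch spaces. By inclusion-exclusion, a sum over $\cF_D$ equals
\[
\sum_{\mathfrak s,\mathfrak a}\mu(\mathfrak s)\mu(\mathfrak a)\sum_{0\ne f\in \mathrm L(D-\mathfrak s-2\mathfrak a)},
\]
where $\mathfrak s$ and $\mathfrak a$ are squarefree effective divisors supported on and off $S$ respectively. Riemann--Roch then gives $|\cF_D|=cq^d+O(q^{d/2})$ with $c>0$. Next sum the quadratic residue symbol $(f/v)$, for $v\notin S$. The inner sum vanishes unless $2\deg\mathfrak a\ge d-\deg v-O(1)$, and it is always $O(q^{d-2\deg\mathfrak a})$. So the mean of $(f/v)$ is $O(q^{(\deg v-d)/2})$.

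The Euler product shows that the zeros of $E_f$ satisfy
\[
\Big|\sum_uu^j+\frac j{q^j}\sum_{\deg v=j,\ v\notin S}\Big(\frac fv\Big)a_v\Big|\le2+O(q^{-j/6}).
\]
Hence the mean of $\sum_uu^j$ is at most $2+O(q^{-j/6}+q^{j-d/2})$. Positivity of the Fej\'er kernel gives
$m\rank(E_f/K)\le N_{E_f/K}+2\sum_{1\le j<m}(1-j/m)\sum_uu^j$. Take $m=\lfloor d/2\rfloor$ and average.
\end{proof}

\subsection{The degrees of the places of $Z_f$}

Let $\rho\colon G_K\to\mathrm{GL}_2(\Z_2)$ be the action on the Tate module of $E$. By Igusa \cite{Ig}, $\rho(\ker\deg)$ is open in $\mathrm{SL}_2(\Z_2)$. Its $\Z_2$-span $\cA$ is therefore a ring containing $2^e\Mat_2(\Z_2)$ for some $e\ge0$. Put
\[
\nu=2e+4,\qquad\kappa=5\nu,\qquad\cL=\log d,\qquad s=\cL^A,\qquad R=s^3.
\]
Let $o(n)$ be the order of $2$ modulo the odd part of $n$. An integer is \emph{smooth} if it has no prime factor larger than $R$. We call $f\in\cF_D$ \emph{typical} if the following hold.
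\begin{enumerate}
\item[(T1)] $Z_f$ has at most $\cL^2$ places, and none has degree divisible by a power of $2$ exceeding $\cL^2$.
\item[(T2)] At least $\kappa$ places of $Z_f$ have degree $>d/\cL^2$, and all such places have distinct degrees.
\item[(T3)] $o(\deg P)\le d/R^2$ for each $P\in Z_f$.
\item[(T4)] No prime $\ell>R$ divides $o(\deg P)$ for two different $P\in Z_f$.
\item[(T5)] If $P\in Z_f$, $m$ is an odd divisor of $\deg P$ and $o(m)$ is smooth, then $m\le d^{\epsilon/3}$.
\end{enumerate}

\begin{lemma}\label{lem:typical}
The proportion of $f\in\cF_D$ that are not typical is $O(\cL^{-1+\epsilon})$.
\end{lemma}

\begin{proof}
There are $O(q^m)$ effective divisors and $O(q^m/m)$ places of degree $m$, and $Z_f$ determines $f$ up to $\F_q^\times$. So the expected number of places of degree $n$ in $Z_f$ is $O(1/n)$, and that of pairs of distinct places of degrees $n,n'$ is $O(1/(nn'))$. Thus (T1) and the second part of (T2) fail with probability $O(1/\cL)$.

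For the first part of (T2), let $g$ be multiplicative on squarefree divisors, with $g(v)=\frac12$ if $\deg v>d/\cL^2$ and $g(v)=1$ otherwise. Writing $d=\sum_{v\in Z}\deg v$ we obtain
\[
\sum_{\deg Z=d}g(Z)\ll\frac{q^d}d\prod_{\deg v\le d}\big(1+g(v)q^{-\deg v}\big)\ll\frac{q^d}{\cL}.
\]
A divisor with fewer than $\kappa$ large places has $g(Z)\ge2^{-\kappa}$, so this suffices.

For (T3) we use the mechanism of \cite{EPS}. Fix $y$ and put $H(n)=\prod_{p\mid n}\prod_{\ell\le y,\ \ell\mid p-1}\ell$, where $p$ and $\ell$ denote primes. The exponent of $(\Z/n\Z)^\times$, and hence $o(n)$, is $O_y(n/H(n))$. For fixed $\tau>0$, the mean of $H(p)^{-\tau}$ over the primes is
$\beta=\prod_{\ell\le y}\big(1-\frac{1-\ell^{-\tau}}{\ell-1}\big)$.
A multiplicative function $0\le g\le1$ satisfies $\sum_{n\le x}g(n)\ll\frac x{\log x}\exp\sum_{p\le x}g(p)/p$ by \cite[Th.~01]{HT}. So $\sum_{n\le x}H(n)^{-\tau}\ll x(\log x)^{\beta-1}$, and (T3) fails with probability
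\[
\ll R^{2\tau}\sum_{d/R^2<n\le d}\frac{H(n)^{-\tau}}n\ll R^{2\tau}\cL^{\beta-1}\log R.
\]
This is $O(\cL^{-1+\epsilon})$ if we choose first $\tau$ small and then $y$ large.

If $\ell\mid o(n)$, then $n$ is divisible by $\ell^2$ or by a prime $p\equiv1\bmod\ell$. The sum of $1/n$ over such $n\le d$ is $O(\cL^2/\ell)$. So (T4) fails with probability $O(\cL^4/R)$.

Finally put $\eta=1/\log R$. At most $r$ odd primes have $o(p)=r$, and all of them are $\equiv1\bmod r$. Hence
\[
\sum_{p\text{ odd},\ o(p)\text{ smooth}}p^{\eta-1}\le\frac1\eta\sum_{r\text{ smooth}}r^{2\eta-1}\ll(\log R)^2.
\]
The sum of $m^{\eta-1}$ over odd $m$ with $o(m)$ smooth is therefore $\exp(O((\log R)^2))$. So (T5) fails with probability $\ll\cL d^{-\epsilon\eta/3}\exp(O((\log R)^2))\ll1/\cL$.
\end{proof}

\subsection{The zeros modulo $2$}

Fix an embedding $\overline\Q\subset\overline\Q_2$. Let $\cO$ be the valuation ring of $\overline\Q_2$ and $\fm$ its maximal ideal. The zeros of $E_f$ lie in $\cO^\times$. Fix $\phi_0\in G_K$ of degree $1$, and fix a multiple $b$ of $6$ such that:
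\begin{itemize}
\item $\rho(\phi_0)^b\equiv1\bmod2^e$;
\item the $b$-th power of Frobenius is trivial on $H^*((C\smallsetminus S)_{\overline\F_q},W)$ for each composition factor $W$ of $E[2]\otimes\Fb$;
\item the roots modulo $2$ of $L_S(E,T)$, the $L$-function without its Euler factors at $S$, are $b$-th roots of unity.
\end{itemize}
The \emph{label} of $u\in\cO^\times$ is $z(u):=u^b\bmod\fm$. For $z\in\Fb^\times$ let $r(z)=[\F_2(z):\F_2]$. If $z^n=1$ then $r(z)\mid o(n)$. We say that $z$ is \emph{rough} if $r(z)$ is not smooth. The \emph{exceptional} zeros of $E_f$ will be those whose label is not rough.

\begin{lemma}\label{lem:mod2}
Let $f$ be typical. The label $z$ of any zero of $E_f$ satisfies $z^{\deg P}=1$ for some $P\in Z_f$. Counted with multiplicity, $O(\cL^4)$ zeros have any given label, and at most $d^\epsilon$ zeros are exceptional.
\end{lemma}

\begin{proof}
Outside $S\cup Z_f$ the Euler factors of $E$ and $E_f$ agree modulo $2$. So in $\F_2[T]$ the polynomial $L(E_f/K,T)$ divides
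$L_S(E,T)\prod_{P\in Z_f}(1+a_PT^{\deg P}+T^{2\deg P})$.
The factor at $P$ divides $1-T^{6\deg P}$. Together with (T1), this gives the first two claims. By (T5), at most $d^{2\epsilon/3}$ of the labels that occur are not rough.
\end{proof}

\section{The $2$-adic variation of the $L$-function}\label{sec:var}

In this section we fix $n\le d$ and $z_1,\dots,z_t\in\Fb^\times$, not necessarily distinct, such that
\begin{equation}\label{eq:data}
1\le t\le2s,\qquad z_i^n=1,\qquad z_i\text{ is rough},\qquad z_iz_j\ne1\quad\text{for all }i,j.
\end{equation}
Let $\Xi$ be the set of conjugates over $\F_2$ of the $z_i^{\pm1}$. We consider the typical $f$ for which $Z_f$ has a place $P$ of degree $n$, and we assume that there are some. By (T4) the place $P$ is unique, and
\begin{equation}\label{eq:generic}
z^{\deg w}\ne1\qquad(z\in\Xi,\ w\in S\cup Z_f,\ w\ne P).
\end{equation}
By (T3) we have $|\Xi|\le4sd/R^2$.

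\subsection{Boxes}

We use the Chebotarev theorem in the following form, a consequence of \cite[Prop.~6.4.8]{FJ}. Let $K'/K$ be a finite Galois extension, of genus $g'$, and let $G_m\subset\Gal(K'/K)$ be the image of the elements of degree $m$. The number of unramified places of degree $m$ whose Frobenius class is a given class $\mathcal C\subset G_m$ is
\begin{equation}\label{eq:cheb}
\frac{|\mathcal C|}{|G_m|}\frac{q^m}m+O\big([K':K]^2(g'+1)q^{m/2}\big).
\end{equation}

Let $f_0$ be one of our $f$. Let $w_1,\dots,w_{\kappa-1}$ be the places of $Z_{f_0}-P$ of largest degree. Let $\cX_i$ be the set of places $w$ such that $w-w_i=\dv g_w$ for a function $g_w$ which is $1$ modulo every place of $S$ and a square modulo $P$. This function is unique. The \emph{box} of $f_0$ is
\[
\big\{f_0\,g_{P_1}\cdots g_{P_{\kappa-1}}:P_i\in\cX_i\big\}\cong\cX_1\times\dots\times\cX_{\kappa-1}.
\]
By (T2), the boxes partition the set of $f$ under consideration.

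By class field theory, $\cX_i$ is the set of places of degree $\deg w_i$ with a prescribed Frobenius in an abelian extension $K_0/K$. This extension is tame, unramified outside $S\cup\{P\}$, and of degree $O(1)$. Hence \eqref{eq:cheb} gives $|\cX_i|\gg q^{\deg w_i}/d$, where $\deg w_i>d/\cL^2$.

Fix a box. Let $\Sigma$ consist of $S$, the places of $Z_{f_0}-P$, and all the $\cX_i$. Then \eqref{eq:generic} holds for all $w\in\Sigma$. Put $\Gamma=\pi_1(C\smallsetminus(\Sigma\cup\{P\}))$, and let $\Delta$ be its largest quotient of exponent $2$, a finite group. Each $f$ in the box defines a Kummer character $\chi_f\colon\Delta\to\{\pm1\}$. In a decomposition group at $P$ choose a Frobenius element $\phi$ and a lift $\gamma$ of a generator of tame inertia.

\subsection{A matrix that carries the zeros}

Write $\tilde z$ for the Teichm\"uller lift of $z$, and put
\[
J=\lceil\cL^3\rceil,\qquad h=\prod_{z\in\Xi}(T^b-\tilde z)^J\in\Z_2[T^b].
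\]
Let $\Lambda_0$ and $\Lambda$ be the $h$-adic completions of $\Z_2[T^b]$ and $\Z_2[T]$. Around any $u\in\cO^\times$ with $z(u)\in\Xi$, an element of $\Lambda$ is a power series in $T-u$ with integral coefficients. Put $\rho_\Lambda(g)=\rho(g)T^{\deg g}$ and $\Phi=\rho_\Lambda(\phi)$. Since $\rho(\phi_0)^{\pm b}\in\cA$, the closed $\Z_2$-span of $\rho_\Lambda(G_K)$ is the ring
\[
\cR=\bigoplus_{0\le i<b}\Lambda_0\,\cA\,\rho(\phi_0)^iT^i,\qquad 2^e\Mat_2(\Lambda)\subset\cR\subset\Mat_2(\Lambda).
\]
It is free of rank $4b$ over $\Lambda_0$. Working in $\cR$ rather than in $\Mat_2(\Lambda)$ is what removes any condition on the $2$-power torsion of $E$.

Taking the adjugate and replacing $T$ by $T^{-1}$ defines an anti-involution $*$ of $\cR$. Indeed
\[
\rho_\Lambda(g)^*=q^{\deg g}\rho_\Lambda(g)^{-1}\equiv\rho_\Lambda(g)^{-1}\bmod2\cR.
\]
Put
\[
\cH=\{X+X^*:X\in\cR\},\qquad\cN=(\Phi-1)\cR+\cR(\Phi-1),\qquad\Rb=\cR/(2,h).
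\]
Note that $\log|\Rb|\ll J|\Xi|\ll d/R$.

Call a finite $\F_2[G_K]$-module $V$ \emph{admissible} if each composition factor of $V\otimes\Fb$ has the form $W\otimes\zeta^{\deg}$, with $W$ a composition factor of $E[2]\otimes\Fb$ and $\zeta^b\in\Xi$. The dual $V^\vee$ is then admissible too.

We let $g\in\Gamma$ act on modules over the group ring $\cR[\Delta]$ through $\rho_\Lambda(g)[g]$. Every finite $\cR[\Delta]$-module killed by $2$ is admissible. To see this, note that the central $2$-group $\Delta$ acts trivially on a simple module. The topologically nilpotent ideal $\cR\cap\Mat_2(\operatorname{rad}\Lambda)$ kills it. So it is a composition factor of $(\Lambda/\operatorname{rad}\Lambda)^2$, on which the quotient ring acts faithfully.

Suppose $g$ has degree $m\in\Z$. As $6\mid b$, the element $g^b$ acts on $W\otimes\zeta^{\deg}$ by the scalar $\zeta^{bm}$. So $g-1$ is invertible on admissible modules whenever $z^m\ne1$ for all $z\in\Xi$. This applies to $\phi_0$. Hence each class in $H^1$ contains a unique \emph{normalized} cocycle, meaning one that vanishes at $\phi_0$.

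\begin{lemma}\label{lem:vanish}
Let $S\subset\Sigma'\subset\Sigma$, and let $V$ be admissible and unramified outside $\Sigma'$.
\begin{enumerate}
\item[(i)] $H^*(K_w,V)=0$ for all $w\in\Sigma$.
\item[(ii)] The map $c\mapsto c(\gamma)$ is a bijection from the normalized cocycles $\pi_1(C\smallsetminus(\Sigma'\cup\{P\}))\to V$ onto $V^\phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:generic}, a Frobenius element at $w$ has no nonzero fixed vector in $V$ or $V^\vee$. Local duality and the local Euler characteristic formula give (i).

We claim that $H^*(C\smallsetminus\Sigma',V)=0$. It suffices to treat $W\otimes\zeta^{\deg}$. If $\Sigma'=S$, this follows from Hochschild--Serre and the choice of $b$, since $\zeta^b\ne1$. By the Gysin sequence, removing a further place $w$ changes nothing, because the cohomology of its residue field vanishes by \eqref{eq:generic}. This proves the claim. The Gysin sequence at $P$ now shows that the residue map from $H^1(C\smallsetminus(\Sigma'\cup\{P\}),V)$ to $V^\phi$ is bijective.
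\end{proof}

\begin{lemma}\label{lem:matrix}
There is an element $H=\sum_{\tau\in\Delta}H_\tau[\tau]\in\cR[\Delta]$ with the following properties.
\begin{enumerate}
\item[(i)] Every normalized cocycle $c$ from $\Gamma$ to a finite $\cR[\Delta]$-module satisfies $c(\phi)=Hc(\gamma)$.
\item[(ii)] For $f$ in the box put
\[
H(f)=\sum_\tau\chi_f(\tau)H_\tau,\qquad M(f)=\chi_f(\phi)\Phi-1+2H(f)\in\cR.
\]
If $u$ is a zero of $E_f$ of multiplicity $m$ with $z(u)\in\Xi$, then $\det M(f)$ vanishes to order at least $m$ at $T=u$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that all values of $c$ lie in $\cR[\Delta]c(\gamma)$. Otherwise the module generated by the values has a simple quotient in which $c(\gamma)=0$. By Lemma~\ref{lem:vanish}(ii), $c$ vanishes in this quotient, which is absurd. So for each $c$ the set of $H$ with $c(\phi)=Hc(\gamma)$ is closed and nonempty. Taking direct sums of cocycles shows that these sets have the finite intersection property. Compactness gives (i).

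For (ii) let $F=\Q_2(u)$ and $V_u=(F[T]/(T-u)^m)^2$, on which $\Gamma$ acts by $\chi_f\rho_\Lambda$. By Grothendieck's formula, the zeros of $E_f$ are the eigenvalues of $\mathrm{Fr}^{-1}$ on $\mathsf H=H^1(C_{\overline\F_q},j_*V_2(E_f))$, where $\mathrm{Fr}$ is the arithmetic Frobenius. The space $\mathsf H$ embeds in the $H^1$ of any dense open subset. By Hochschild--Serre, $\dim_FH^1(\Gamma,V_u)$ is therefore at least the dimension of the kernel of $T\,\mathrm{Fr}-1$ on $\mathsf H\otimes F[T]/(T-u)^m$, which is $m$.

By passing to the limit over finite quotients of a lattice, we see that a normalized cocycle $c\colon\Gamma\to V_u$ is determined by $c(\gamma)$ and satisfies $c(\phi)=H(f)c(\gamma)$. Modulo wild inertia we have $\phi\gamma=\gamma^{q^n}\phi$, and $\gamma$ acts by $-1$. Hence
\[
c(\phi)+\chi_f(\phi)\Phi c(\gamma)=c(\gamma)-c(\phi),
\]
that is, $M(f)c(\gamma)=0$. So the kernel of $M(f)$ on $V_u$ has dimension at least $m$. The theory of elementary divisors over $F[[T-u]]$ gives (ii).
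\end{proof}

The sign $\chi_f(\phi)$ is constant on the box, because each $g_w$ is a square at $P$.

\subsection{Equidistribution}

\begin{proposition}\label{prop:fourier}
Let $1\le k<\kappa$, and let $\omega$ be a character of the additive group $\cR/(2^{k+1},h)$. Define $\psi\colon\Rb\to\F_2$ by $\omega(2^kX)=(-1)^{\psi(X)}$. If $\psi(\cN)=0$ and $\psi(\cH)\ne0$, then the mean of $\omega(H(f))$ over the box is $O(\exp(-c_0d/\cL^2))$ for a constant $c_0>0$.
\end{proposition}

\begin{proof}
\emph{Step 1: differencing.} Fix the coordinates of index larger than $k$. For $P_i,P_i'\in\cX_i$ let $\chi_i\colon\Delta\to\F_2$ be the additive Kummer character of $g_{P_i'}/g_{P_i}$. It is locally trivial at $S$ and at $P$. If $P_i\ne P_i'$, it is ramified exactly at these two places. The alternating sum of $H(f)$ over the cube $\prod_{i\le k}\{P_i,P_i'\}$ has the form $\sum_\tau\pm H_\tau\prod_i(1-(-1)^{\chi_i(\tau)})$. Applying Cauchy--Schwarz once in each coordinate therefore gives
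\begin{equation}\label{eq:CS}
\big|\EE\,\omega(H(f))\big|^{2^k}\le\EE_{P_1,P_1',\dots,P_k,P_k'}(-1)^{\psi(H^\flat)},\qquad
H^\flat:=\sum_\tau\chi_1(\tau)\cdots\chi_k(\tau)H_\tau\in\Rb.
\end{equation}
The terms with $P_i=P_i'$ for some $i<k$ contribute $O(dq^{-d/\cL^2})$. So we fix $P_i\ne P_i'$ for $i<k$ and study the dependence on $P_k,P_k'$.

\emph{Step 2: a reciprocity law.} This is a variant of R\'edei reciprocity. Let
\[
\mathcal B=\Rb[\varepsilon_1,\dots,\varepsilon_{k-1}]/(\varepsilon_1^2,\dots,\varepsilon_{k-1}^2),\qquad V=\mathcal B/\mathcal B(\Phi-1).
\]
We map $\cR[\Delta]$ to $\mathcal B$ by $[\tau]\mapsto\prod_{i<k}(1+\chi_i(\tau)\varepsilon_i)$. Let $v\in V$ be the class of $1$. Let $v^*\in V^\vee$ be $\psi$ applied to the coefficient of $\varepsilon_1\cdots\varepsilon_{k-1}$. Because $\psi(\cN)=0$, the form $v^*$ is well defined and fixed by $\phi$. The vector $v$ is also fixed by $\phi$.

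Put $\Sigma'=S\cup\{P_i,P_i':i<k\}$ and $\Gamma'=\pi_1(C\smallsetminus(\Sigma'\cup\{P\}))$. Lemma~\ref{lem:vanish} provides normalized cocycles $c\colon\Gamma'\to V$ and $c^*\colon\Gamma'\to V^\vee$ with $c(\gamma)=v$ and $c^*(\gamma)=v^*$. As $\Pic(C\smallsetminus S)=0$, the group $H^2(\Gamma',\F_2)$ embeds in $\mathrm{Br}(K)$. The class of $c\cup c^*$ is locally trivial at $\Sigma'$ by Lemma~\ref{lem:vanish}(i), hence at all places other than $P$. The local invariants sum to zero, so the class vanishes. Write $c\cup c^*=\partial\theta$ with $\theta\colon\Gamma'\to\F_2$.

On a decomposition group at $w\in\Sigma$ we have $c=\partial\alpha_w$ for a unique $\alpha_w\in V$, and $\theta_w:=\theta+\alpha_w\cup c^*$ is a character of that group. For each $w\in\Sigma'\smallsetminus S$ there is a quadratic character ramified at $w$ and nowhere else outside $S$. After adding such characters to $\theta$, we may assume that $\theta_w$ is unramified for all $w\in\Sigma\smallsetminus S$. For $w\in\cX_k$ with Frobenius element $g$ put
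\[
\vartheta(g):=\theta_w(g)=\theta(g)+\big\langle(g-1)^{-1}c(g),c^*(g)\big\rangle.
\]
None of $c,c^*,\theta$ depends on $P_k,P_k'$. We claim that if $P_k\ne P_k'$, and $g,g'$ are any Frobenius elements at these places, then
\begin{equation}\label{eq:recip}
\psi(H^\flat)=\vartheta(g)+\vartheta(g').
\end{equation}

Let $[\tau]$ act on $V[\varepsilon]/(\varepsilon^2)$ with the additional factor $1+\chi_k(\tau)\varepsilon$. By Lemma~\ref{lem:vanish}(ii) there is a normalized cocycle from $\Gamma$ to this module with value $v$ at $\gamma$. By uniqueness it has the form $c+\varepsilon c_1$. We have
\[
\partial c_1=\chi_k\cup c,\qquad c_1(\gamma)=0,\qquad\langle c_1(\phi),v^*\rangle=\psi(H^\flat),
\]
the last equality by Lemma~\ref{lem:matrix}(i). So $c_1\cup c^*+\chi_k\cup\theta$ is a $2$-cocycle on $\Gamma$. We compute its local invariants, which vanish outside $\Sigma\cup\{P\}$.

At $P$ the character $\chi_k$ is trivial and $c_1$ is an unramified cocycle. The invariant is thus $\langle c_1(\phi),c^*(\gamma)\rangle=\psi(H^\flat)$. At $w\in\Sigma$ the $2$-cocycle equals
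\[
(c_1+\chi_k\cup\alpha_w)\cup c^*+\chi_k\cup\theta_w.
\]
The first term is the product of a cocycle and a coboundary. The second is trivial for $w\in S$, and also when both characters are unramified. At $P_k$ and $P_k'$ it has invariants $\vartheta(g)$ and $\vartheta(g')$. Since the invariants sum to zero, \eqref{eq:recip} follows.

In particular $\vartheta(g)$ depends only on the place $w$, and we may write it $\vartheta(w)$. The mean over $P_k,P_k'$ in \eqref{eq:CS} is then $\big(\EE_{w\in\cX_k}(-1)^{\vartheta(w)}\big)^2$.

\emph{Step 3: cancellation.} The relation
\begin{equation}\label{eq:heis}
\theta(g_1g_2)=\theta(g_1)+\theta(g_2)+\langle c(g_1),g_1c^*(g_2)\rangle
\end{equation}
shows that $g\mapsto(g|_V,c(g),c^*(g),\theta(g))$ is a homomorphism from $\Gamma'$ onto a group of order at most $2|\mathcal B|^3$. Let $K'$ be the compositum of the field it cuts out with $K_0$ and $K(E[2])$. Then $[K':K]\le\exp(O(d/R))$. Inertia groups over $K(E[2])$ have $2$-groups as images under our homomorphism, so $K'/K(E[2])$ is tame. The ramification locus on $C$ has degree $O(d)$. Hence $K'$ has genus $O(d[K':K])$.

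As $\psi(\cH)\ne0$, there is $g_0\in\Gamma'$ with $\psi(\rho_\Lambda(g_0)+\rho_\Lambda(g_0)^{-1})=1$. Multiplying $g_0$ by inertia elements at the $P_i$ does not change $\rho_\Lambda(g_0)$. So we may assume that $\chi_i(g_0)=1$ for all $i<k$. The elements $\gamma$ and $g_0\gamma g_0^{-1}$ act trivially on $V$, and $(c,c^*)$ takes the values $(v,v^*)$ and $(g_0v,g_0v^*)$ on them. By \eqref{eq:heis} their commutator $\iota$ satisfies $c(\iota)=0$, $c^*(\iota)=0$ and
\[
\theta(\iota)=\langle g_0v,v^*\rangle+\langle v,g_0v^*\rangle=\psi\big(\rho_\Lambda(g_0)+\rho_\Lambda(g_0)^{-1}\big)=1.
\]
Multiplication by $\iota$ therefore changes the sign of $(-1)^{\vartheta}$. It preserves the degree and the image in $\Gal(K_0/K)$. So the main terms in \eqref{eq:cheb} cancel, and
\[
\EE_{w\in\cX_k}(-1)^{\vartheta(w)}\ll\exp(O(d/R))\,q^{-d/(2\cL^2)}.
\]
Since $R\ge\cL^9$ and $k$ is bounded, the proposition follows from \eqref{eq:CS}.
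\end{proof}

Put $\mathcal M=\Phi-1+2\cR$, so that $M(f)\in\mathcal M$. We use the proposition in the following form.

\begin{corollary}\label{cor:smooth}
Let $1\le k<\kappa$ and $\mathcal I=2^{k+2}\cR+2h\cR$. Let $\cE\subset\mathcal M$ be stable under left and right multiplication by $1+2\cR$. Suppose that for every $M_0\in\cE$, a Haar-random $Z\in\cH$ satisfies $M_0+2^{k+1}Z\in\cE+\mathcal I$ with probability at most $\eta$. Then the proportion of $f$ in the box with $M(f)\in\cE$ is at most $\eta+O(\exp(-c_0d/(2\cL^2)))$.
\end{corollary}

\begin{proof}
By translation in $\cH$, the hypothesis holds for every $M_0\in\cR$. Choose $f$, $Y\in\cN$ and $Z\in\cH$ uniformly and independently. In $\cR/(2^{k+1},h)$, the Fourier coefficients of the laws of $H(f)+2^kY$ and $H(f)+2^k(Y+Z)$ can differ only at the characters in Proposition~\ref{prop:fourier}. This group has order $\exp(O(d/R))$. So the two laws are within $O(\exp(-c_0d/(2\cL^2)))$ in total variation.

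Suppose that $M(f)\in\cE$, and write $Y=X_1(\Phi-1)+(\Phi-1)X_2$. Then
\[
M(f)+2^{k+1}Y\equiv(1+2^{k+1}X_1)M(f)(1+2^{k+1}X_2)\bmod\mathcal I,
\]
so the left side lies in $\cE+\mathcal I$. On the other hand, $M(f)+2^{k+1}(Y+Z)$ lies in $\cE+\mathcal I$ with probability at most $\eta$.
\end{proof}

\section{Independence of the zeros}\label{sec:ind}

We keep the notation of Section~\ref{sec:var}. The absolute value on $\overline\Q_2$ is the $2$-adic one. A \emph{root} of $M\in\mathcal M$ is an element $u\in\cO^\times$ with $z(u)\in\Xi$ and $\det M(u)=0$.

We have $\det M\equiv1+a_PT^n+T^{2n}\bmod2\Lambda$. So $M$ has at most $2n$ roots, by Weierstrass preparation, and each root satisfies $u^{bn}\equiv1\bmod2$. Write $n=2^an'$ with $n'$ odd. Then $(u^{bn'}-1)^{2^a}\equiv0\bmod2$, and $2^a\le\cL^2$ by (T1). Thus a root $u$ with label $z$ satisfies
\begin{equation}\label{eq:root}
|u^b-\tilde z|^{J-1}\le|2|^{\cL-1},\qquad|\Log u|\le bd,
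\end{equation}
where $\Log$ is the $2$-adic logarithm. In particular, multiples of $h$ and their derivatives are negligible at $u$.

Let $\Rb\otimes\Fb=\bigoplus_{z\in\Xi}\Rb_z$ be the decomposition into generalized eigenspaces of $T^b$. The involution $*$ exchanges $\Rb_z$ and $\Rb_{1/z}$. These summands are different, because $z\ne1$.

\subsection{The roots are well separated}

Let $\cE_1$ be the set of $M\in\mathcal M$ that have a root $u$ with $|(\det M)'(u)|<|2|^\nu$.

\begin{lemma}\label{lem:simple}
The proportion of $f$ in a box with $M(f)\in\cE_1$ is $O(2^{-R/3})$.
\end{lemma}

\begin{proof}
We apply Corollary~\ref{cor:smooth} with $k=1$. Fix $M_0$ and $z\in\Xi$. Let $\cP$ be the $\cO$-span of the sets $\cA\rho(\phi_0)^iT^i$ with $0\le i<bJ$. It is a lattice in the space of polynomial matrices of degree $<bJ$, and it contains those with coefficients in $2^e\cO$. Reduction modulo $(T^b-\tilde z)^J$ defines a map $\pi\colon\cR\to\cP$. This map kills $h\cR$ and identifies $\Rb_z$ with $\cP/\fm\cP$.

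For $X\in\cP$, let $\mathcal D(X)$ be the discriminant of $\det(\pi(M_0)+4X)$, regarded as a polynomial of formal degree $2bJ-2$. Then $\mathcal D$ is a nonzero polynomial of degree at most $8bJ$ on $\cP$. Scale it so that its largest coefficient is a unit. Its reduction $\overline{\mathcal D}$ is a nonzero polynomial on $\Rb_z$.

Suppose that $M\equiv M_0+4Z\bmod\mathcal I$ has a root $u$ with label $z$ and $|(\det M)'(u)|<|2|^\nu$. We claim that $\overline{\mathcal D}$ vanishes at the image of $Z$. Choose a basis of $\cO^2$ whose first vector is killed by $M(u)$, and let $Y=\operatorname{diag}(T-u,1)$ in this basis. For every $x$, the function $\det(M+xY)$ vanishes at $u$. Its derivative at $u$ is a monic quadratic polynomial in $x$ with constant term $(\det M)'(u)$. So $u$ is a double zero for some $x$ with $|x|<|2|^{e+2}$, and then $xY\in4\fm\cP$. By \eqref{eq:root}, adding to $\pi(M)$ a linear polynomial in $4\fm\cP$ makes it agree with $M$ to first order at $u$. Hence $\mathcal D$ has a zero in $\pi(Z)+\fm\cP$, which proves the claim.

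The image of $\cH$ in $\Rb_z$ spans $\Rb_z$ over $\Fb$, since $X+X^*$ projects to $X$ for $X\in\Rb_z$. It is stable under $(T^b+T^{-b})^{2^i}$, which acts as the scalar $(z+z^{-1})^{2^i}$ once $2^i\ge J$. So it is a vector space over $\F=\F_2(z+z^{-1})$, and $|\F|\ge2^{R/2}$. Choose a basis of $\Rb_z$ inside it, and apply the Schwartz--Zippel lemma on each coset of the $\F$-span of this basis. We find that $\overline{\mathcal D}$ vanishes with probability at most $8bJ2^{-R/2}$. Summing over $z\in\Xi$ completes the proof.
\end{proof}

\subsection{The roots satisfy no short relation}

Let $\cE_2$ be the set of $M\in\mathcal M\smallsetminus\cE_1$ that have distinct, multiplicatively dependent roots $u_1,\dots,u_t$ with $z(u_i)=z_i$.

\begin{lemma}\label{lem:relation}
The proportion of $f$ in a box with $M(f)\in\cE_2$ is $O(2^{-s^2/5})$.
\end{lemma}

\begin{proof}
We apply Corollary~\ref{cor:smooth} with $k=\kappa-1$. Fix $M_0\in\cE_2$ and put $Q_0=\det M_0$. Suppose that
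\[
M\equiv M_0+2^\kappa X\bmod h\cR,\qquad X\equiv Z\bmod2\cR,\qquad M\in\cE_2.
\]
The dependent roots of $M$ satisfy $\sum c_i\Log u_i=0$ with integers $c_i$ that are not all even. By \eqref{eq:root} we may reduce the $c_i$ modulo a power of $2$ of size $O(d)$ and still have
\begin{equation}\label{eq:approx}
\sum_ic_i\Log u_i\equiv0\bmod2^{2\kappa}.
\end{equation}
Since $M\notin\cE_1$, we have $|Q_0(u_i)|\le|2|^\kappa$ and $|Q_0'(u_i)|\ge|2|^\nu$. Hensel's lemma gives roots $x_i$ of $M_0$ with $|u_i-x_i|\le|2|^{\kappa-\nu}$. Distinct roots of $M$ are at distance at least $|2|^\nu$, so the $x_i$ are distinct. There are $\exp(O(s\cL))$ choices for the $c_i$ and the $x_i$. We fix one.

Taylor expansion of $\det M$ and of the logarithm at $x_i$ gives
\[
\sum_ic_i\Log u_i\equiv\sum_ic_i\Log x_i-2^\kappa\lambda(X)\bmod2^{2\kappa-3\nu},\qquad
\lambda(X):=\sum_ic_i\frac{\tr\big(\adj M_0(x_i)\,X(x_i)\big)}{x_iQ_0'(x_i)}.
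\]
As $\kappa=5\nu$, the congruence \eqref{eq:approx} determines $\lambda(X)$ modulo $2^{2\nu}$.

Let $\lambda_0$ be a value of $\lambda$ on $\cR$ of largest absolute value. Extending scalars to $\cO$ does not increase this maximum. Say $c_1$ is odd, and take
\[
X_1=2^e\frac{Q_0(T)}{T-x_1}M_0'(x_1)\in\cR\otimes\cO.
\]
It vanishes at $x_2,\dots,x_t$. Since $\tr(\adj M_0\cdot M_0')=Q_0'$, we get $\lambda(X_1)=2^ec_1Q_0'(x_1)/x_1$. Hence $|\lambda_0|\ge|2|^{e+\nu}>|2|^{2\nu}$. So \eqref{eq:approx} determines the value at $Z$ of the additive map
$\overline\lambda:=\lambda/\lambda_0\bmod\fm$.

It remains to show that the $\F_2$-dimension $m$ of $\overline\lambda(\cH)$ is large. By \eqref{eq:root}, $\overline\lambda$ kills the multiples of $h$ and of $\prod_i(T^b-\tilde z_i)^J$. It therefore defines a nonzero linear form on $\Rb\otimes\Fb$ supported on the summands $\Rb_{z_i}$. As $z_iz_j\ne1$, the forms $\overline\lambda$ and $\overline\lambda\circ*$ have disjoint supports. Their sum $\lambda^+$ is thus nonzero, and it is supported on at most $2t$ summands.

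Now $\lambda^+$ is an $\Fb$-linear combination of $m$ forms defined over $\F_2$. So at most $m$ of its Galois conjugates span all the others. The supports of these conjugates must cover a whole Galois orbit in $\Xi$, and such an orbit has more than $R$ elements. Hence $m\ge R/(2t)\ge s^2/4$. We may therefore take $\eta=\exp(O(s\cL))2^{-s^2/4}$ in Corollary~\ref{cor:smooth}.
\end{proof}

\subsection{Reduction to a single place: proof of Theorem~\ref{thm:LI}}

\begin{proof}[Proof of Theorem~\ref{thm:LI}]
There are $\exp(O(s\cL))$ tuples $(n,z_1,\dots,z_t)$ satisfying \eqref{eq:data}. By Lemmas~\ref{lem:typical}, \ref{lem:simple} and~\ref{lem:relation}, we may discard a proportion $O(\cL^{-1+\epsilon})$ of $\cF_D$ and assume that $f$ is typical and that $M(f)\notin\cE_1\cup\cE_2$ for every tuple relevant to $f$. By Lemmas~\ref{lem:mod2} and~\ref{lem:matrix}(ii), the nonexceptional zeros of $E_f$ are then simple. They are different from $\pm1$, so we may list them as $u_1^{\pm1},\dots,u_k^{\pm1}$. We have moreover:
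\begin{itemize}
\item[$(\ast)$] for each $P\in Z_f$, any $2s$ or fewer of the $u_j$ with $z(u_j)^{\deg P}=1$ are multiplicatively independent.
\end{itemize}
Indeed, after inverting some of them we may assume that no two labels are mutually inverse, so that \eqref{eq:data} holds.

Suppose that $\prod u_j^{c_j}$ lies in the group generated by the exceptional zeros, where $c$ has at most $s$ nonzero coordinates and $c_1\ne0$. Choose a prime $\ell>R$ dividing $r(z(u_1))$. In the Galois group of the splitting field of $L(E_f/K,T)$ over $\Q_2$, let $\sigma$ be the $\ell$-primary part of a Frobenius element. It fixes a label $z$ if and only if $\ell\nmid r(z)$. Fewer than $\ell$ zeros share a label, by Lemma~\ref{lem:mod2}. So $\sigma$ fixes a zero $u$ if and only if $\ell\nmid r(z(u))$. In particular it fixes all exceptional zeros, and hence it fixes $\prod u_j^{c_j}$.

Let $\sigma$ act on exponent vectors by signed permutations, and put $c'=\sigma c-c$. Then $\prod u_j^{c_j'}=1$. The orbit of the pair $u_1^{\pm1}$ has at least $\ell>s$ elements, so $c'\ne0$. The vector $c'$ has at most $2s$ nonzero coordinates, and for each of them $\ell\mid r(z(u_j))$. By Lemma~\ref{lem:mod2} and (T4), all these labels satisfy $z^{\deg P}=1$ for the same $P\in Z_f$. This contradicts $(\ast)$. Finally, Lemma~\ref{lem:mod2} bounds the number of exceptional zeros by $d^\epsilon$.
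\end{proof}

\section{Central limit theorem}\label{sec:CLT}

In this section we prove Theorem~\ref{thm:CLT}, and then Theorem~\ref{thm:main} and its corollary. The local notation of Sections~\ref{sec:typical}--\ref{sec:ind} is no longer in force, and $c$ denotes positive absolute constants until the proof of Corollary~\ref{cor:main}. We use the standard bounds
\begin{equation}\label{eq:bessel}
|J_0(x)|\le\exp(-c\min(1,x^2)),\qquad|J_0(x)|\le|x|^{-1/2}
\end{equation}
for the Bessel function.

\begin{proposition}\label{prop:torus}
Let $2\le s\le k$. Let $\chi_1,\dots,\chi_k$ be characters of a compact torus $\mathbb T$, any $s$ of which are multiplicatively independent. Let $F=\sum_j\Re(a_j\chi_j)$ with $1\le|a_j|\le5$. Then, uniformly for $\xi\in\mathbb R$,
\[
\int_{\mathbb T}\ee^{\ii\xi F}=\prod_jJ_0(|a_j|\xi)+O(\ee^{-c\sqrt s}).
\]
\end{proposition}

We need two lemmas. The first handles small frequencies.

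\begin{lemma}\label{lem:moments}
In the setting of Proposition~\ref{prop:torus}, suppose that $s$ is even. If $b_j\in\mathbb C$ and $\beta:=\sum|b_j|^2\le s/11$, then
\[
\Big|\int_{\mathbb T}\exp\Big(\ii\sum_j\Re(b_j\chi_j)\Big)-\prod_jJ_0(|b_j|)\Big|\le2^{1-s}.
\]
\end{lemma}

\begin{proof}
The first $s$ moments of $\sum\Re(b_j\chi_j)$ are the same as for independent uniform $\chi_j$. By Khintchine's inequality, the $s$-th moment is at most $s!\,(\beta/2)^{s/2}/(s/2)!$. Expand the exponential to order $s-1$ in both models. Each remainder is at most $(\ee\beta/s)^{s/2}\le2^{-s}$.
\end{proof}

The second lemma is the existence of a scatter estimator, as in Kent and Tyler \cite{KT}. It is a relative of Forster's isotropic position \cite{Fo}.

\begin{lemma}\label{lem:scatter}
Let $m\le k$, let $v_1,\dots,v_k\in\mathbb R^m$ be such that any $m$ of them form a basis, and let $0<\mu<k/m$. After applying a suitable element of $\mathrm{GL}_m(\mathbb R)$ to the $v_j$, we have
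\[
\sum_j\frac{v_jv_j^{\top}}{1+|v_j|^2}=\mu I.
\]
\end{lemma}

\begin{proof}
Consider $\Theta(L)=\sum_j\log(1+|Lv_j|^2)-\mu\log\det(L^\top L)$. By Hadamard's inequality, the product of any $m$ of the numbers $1+|Lv_j|^2$ is at least $\det(I+L^\top L)$ times a positive constant depending on the $v_j$. Average over all sets of $m$ indices. If $\lambda_i$ are the eigenvalues of $L^\top L$, we get
\[
\Theta(L)\ge\sum_i\Big(\frac km\log(1+\lambda_i)-\mu\log\lambda_i\Big)-O(1).
\]
So $\Theta$ attains its minimum on $\mathrm{GL}_m(\mathbb R)$. The stated identity says that its derivative vanishes there.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:torus}]
We may assume that $s$ is large and even. If $25k\xi^2\le s/11$, we apply Lemma~\ref{lem:moments}. Otherwise the Bessel product is $O(\ee^{-cs})$, and we must bound the integral. We do so by differencing along a random shift which is small enough for Lemma~\ref{lem:moments} to apply again.

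Put $m=\lfloor\sqrt s/50\rfloor$, so that $\xi^{-2}<k/m$. A continuous homomorphism $x\mapsto g_x$ from $\mathbb R^m$ to $\mathbb T$ satisfies $\chi_j(g_x)=\ee^{\ii\langle v_j,x\rangle}$ for some vectors $v_j$. For a generic homomorphism, any $m$ of the $v_j$ form a basis. By Lemma~\ref{lem:scatter} with $\mu=\xi^{-2}$, we can arrange that
\begin{equation}\label{eq:iso}
\sum_jp_je_je_j^\top=I,\qquad e_j:=\frac{v_j}{|v_j|},\quad w_j:=\frac{|v_j|^2}{1+|v_j|^2},\quad p_j:=\xi^2w_j.
\end{equation}
In particular $p_j\le1$ and $\sum p_j=m$.

Let $Z$ be a standard Gaussian vector in $\mathbb R^m$. It has the law of the difference of two independent, identically distributed vectors. Invariance of Haar measure and Cauchy--Schwarz therefore give
\[
\Big|\int_{\mathbb T}\ee^{\ii\xi F}\Big|^2\le\EE_Z\int_{\mathbb T}\exp\Big(\ii\sum_j\Re(b_j\chi_j)\Big),\qquad b_j:=\xi a_j\big(\ee^{\ii\langle v_j,Z\rangle}-1\big).
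\]
We have $\min(4,|v_j|^2|Z|^2)\le(4+|Z|^2)w_j$. Outside an event of probability $O(\ee^{-cm})$ we have $|Z|^2\le4m$, and then $\sum|b_j|^2\le25m(4+4m)\le s/11$. By Lemma~\ref{lem:moments}, it remains to bound $\EE_Z\prod_j|J_0(|b_j|)|$.

Since $p_j\le1$, the first bound in \eqref{eq:bessel} gives $|J_0(|b_j|)|\le f_j(\langle e_j,Z\rangle)^{p_j}$, where
\[
f_j(x)=\exp\big(-c\min\big(1,|\ee^{\ii|v_j|x}-1|^2/w_j\big)\big).
\]
For a standard real Gaussian $x$, we have $|\ee^{\ii|v_j|x}-1|^2\gg\min(1,|v_j|^2)\ge w_j$ with probability at least $\frac12$. So $\EE f_j(x)\le\ee^{-c}$. Ball's form \cite{Ba} of the Brascamp--Lieb inequality states that, under \eqref{eq:iso}, nonnegative functions $f_j$ satisfy
\[
\EE\prod_jf_j(\langle e_j,Z\rangle)^{p_j}\le\prod_j\big(\EE f_j(x)\big)^{p_j}.
\]
The right side is at most $\ee^{-cm}$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CLT}]
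Let $\mathcal G$ be the Pontryagin dual of the discrete group generated by $-1$ and the zeros. By \eqref{eq:explicit} and the Kronecker--Weyl theorem, $X_E$ has the law of $W+F$ under Haar measure on $\mathcal G$. Here $F=\sum_{j\le k}\Re(a_j\chi_j)$, where $\chi_j$ is the character given by $u_j$ and $a_j=2/(1-q^{-1/2}\overline u_j)$. Note that $1\le|a_j|\le5$ and $2k=N-O(B)$. The function $W$ collects $c_\pm$ and the exceptional zeros, so $|W|\ll B$ and $\EE[W]=\EE[X_E]$.

Let $\mathbb T$ be the identity component of the subgroup of $\mathcal G$ that annihilates the exceptional zeros. Then $W$ is constant on each coset of $\mathbb T$. By Definition~\ref{def:LI}, any $\lfloor(\log N)^3\rfloor$ of the $\chi_j$ are independent on $\mathbb T$. In particular $F$ is a nonconstant analytic function on each coset. So $X_E$ has no atoms, and $\delta(E)$ exists and equals $\PP[X_E>0]$.

Let $Y$ be a random variable independent of $W$, with characteristic function $\prod_jJ_0(|a_j|\xi)$. Its variance is $V=\frac12\sum|a_j|^2$. As in \cite[\S4]{CFJ1},
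\[
V=\sum_u\frac1{|1-q^{-1/2}u|^2}+O(B)=\frac q{q-1}\sum_{m\in\Z}q^{-|m|/2}\sum_uu^m+O(B)=V_0+O(B).
\]
Here we used $B\ge\log N$ and the bound $\sum_uu^m\ll\min(N,q^{|m|/2})$ for $m\ne0$, which follows from the Euler product. For $|\xi|\le\frac15$ the characteristic function of $Y$ is $\exp(-V\xi^2/2+O(N\xi^4))$. Together with \eqref{eq:bessel}, Fourier inversion shows that $Y$ has an even density $p_Y$ and that, uniformly in $x$,
\begin{equation}\label{eq:Y}
p_Y(x)=\frac{\ee^{-x^2/(2V)}}{\sqrt{2\pi V}}+O(N^{-3/2}),\qquad\PP[Y\le x]=G(x/\sqrt V)+O(N^{-1}).
\end{equation}

Passing to a coset of $\mathbb T$ only rotates the $a_j$. By Proposition~\ref{prop:torus} and a second order Taylor expansion at $0$, the characteristic function of $F$ on a coset differs from that of $Y$ by some $\Delta(\xi)\ll\min(N\xi^2,N^{-3})$. By Esseen's smoothing inequality \cite[XVI.3]{Fe}, the two distribution functions differ by
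\[
\ll\int_{|\xi|\le N^2}\Big|\frac{\Delta(\xi)}\xi\Big|\,\mathrm d\xi+N^{-2}\sup p_Y\ll N^{-2}.
\]
Averaging over the cosets gives $\PP[X_E\le x]=\PP[Y+W\le x]+O(N^{-2})$. Hence, by \eqref{eq:Y},
\[
\delta(E)=\frac12+\EE\int_0^Wp_Y(x)\,\mathrm dx+O(N^{-2})=\frac12+\frac{\EE[W]}{\sqrt{2\pi V}}+O(B^3N^{-3/2}),
\]
and
\[
\PP[X_E\le x]=\EE\,G\Big(\frac{x-W}{\sqrt V}\Big)+O(N^{-1})=G\Big(\frac{x-\EE[W]}{\sqrt V}\Big)+O(B^2/N).
\]
Replacing $V$ by $V_0$ stays within these errors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\epsilon<1$. Apply Theorem~\ref{thm:LI} with $A=4$ and with $\epsilon/3$ in place of $\epsilon$. Then apply Theorem~\ref{thm:CLT} to $E_f$, with $B=d^{\epsilon/3}$ and $N=2d+O(1)$. The rank is at most $B$, so replacing $N$ by $2d$ is harmless. Finally,
\[
\frac{\sqrt q}{\sqrt q-1}\sqrt{\frac{q-1}{4\pi qd}}=\frac{c_q}{\sqrt d}.\qedhere
\]
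\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
We have $0.28<c_q<0.55$ for all $q\ge3$. Part (i) follows from Theorem~\ref{thm:main}, since $|\rank(E_f/K)-\frac12|\ge\frac12$. By Lemma~\ref{lem:family}, the mean of $c_q|\rank(E_f/K)-\frac12|$ is at most $3.6$ for large $d$. Markov's inequality gives (ii).
\end{proof}

\end{document}
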